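\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist{topsep=3pt,itemsep=0pt}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\nb}{\overline{\mathfrak{n}}}
\newcommand{\nh}{\widehat{\mathfrak{n}}_-}
\newcommand{\gh}{\widehat{\mathfrak{g}}_\kappa}
\newcommand{\gext}{\widetilde{\mathfrak{g}}_\kappa}
\newcommand{\MM}{\mathbb{M}_{\kappa,\g}}
\newcommand{\WW}{\mathbb{W}_{\kappa,\g}}
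\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ad}{ad}

\title{A short proof that twisting commutes with the Wakimoto functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Futorny and K\v{r}i\v{z}ka proved that the twisting functor $T_\alpha$ commutes with the Wakimoto functor, and deduced free field realizations of relaxed Verma modules at critical and non-critical level. We give a short proof of their theorem. It rests on one observation: if the root vector $f_\alpha$ is locally nilpotent, or bijective, on the top component of a relaxed Wakimoto module, then it is so on the whole module. No completed algebras or operator product calculations are needed. The same method recovers their results on induction, tensor products and admissible modules.
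\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Free field realizations of an affine Kac--Moody algebra $\gh$ go back to \cite{Wak} and \cite{FF}. Their relation to Verma modules at the critical level was studied in \cite{Fr05}, \cite{Fr07}. In \cite{FK}, Futorny and K\v{r}i\v{z}ka carried this relation over to modules without a highest weight. Their tool is the \emph{twisting functor} $T_\alpha(M)=M_{(f_\alpha)}/M$, the cokernel of localization at a root vector, which originates in \cite{Deo}, \cite{Ark} and was studied for arbitrary positive roots of a semisimple Lie algebra $\g$ in \cite{FK2}. Its version $T^\g_\alpha$ for $\g$-modules takes a generalized Verma module $M^\g_\pp(\lambda)$ to the \emph{$\alpha$-Gelfand--Tsetlin module} $W^\g_\pp(\lambda,\alpha)$.

Our aim is a simpler proof of the central result of \cite{FK}, which is Theorem \ref{thmB} below. We also treat the two theorems that accompany it, and keep their lettering. The first concerns the twisting functor and the induction functor $\MM$ from $\g$-modules to $\gh$-modules. The notation is explained in Section \ref{sec:prelim}.

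\begin{maintheorem}\label{thmA}
Let $\alpha$ be a real root of $\gh$.
\begin{enumerate}
\item[i)] The functor $T_\alpha$ preserves smooth modules. If $\alpha\in\Delta$, it preserves positive energy modules.
\item[ii)] Let $\alpha$ be positive, let $M$ be a smooth weight $\gext$-module, and let $\overline{M}$ be its image in $M_{(f_\alpha)}$. Then $T_\alpha(M)$ is a $\Gamma_\alpha$-Gelfand--Tsetlin module. Its $\Gamma_\alpha$-multiplicities are finite if and only if $H^1(\C f_\alpha;\overline{M})\simeq\overline{M}/f_\alpha\overline{M}$ has finite-dimensional weight spaces.
\item[iii)] If $\alpha\in\Delta$, then $T_\alpha$ commutes with tensoring by Weyl modules, and $T_\alpha\circ\MM\simeq\MM\circ T^\g_\alpha$ naturally. Thus $T_\alpha(\MM(M^\g_\pp(\lambda)))\simeq\MM(W^\g_\pp(\lambda,\alpha))$ for $\lambda\in\Lambda^+(\pp)$ and $\alpha\in\Delta_+^\uu$.
\end{enumerate}
\end{maintheorem}

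In \cite{FK}, part (ii) is stated with $M$ in place of $\overline{M}$. The ``if'' direction of that statement follows from ours, and the two statements coincide when $f_\alpha$ is injective on $M$. Without such a hypothesis its ``only if'' direction is false; see the end of Section \ref{sec:twist}.

Let $\cA$ be the Weyl algebra of $\nb$ and put $R=\cA\otimes U(\h)$. An $R$-module $P$ is a $\g$-module, and it is the top component of a $\gh$-module $\WW(P)$, the \emph{relaxed Wakimoto module}. The modules $M^\g_\bb(\lambda)$ and $W^\g_\bb(\lambda,\alpha)$ carry the $R$-module structures \eqref{eq:realization}, which are those used in \cite{FK}.

\begin{maintheorem}\label{thmB}
Let $\alpha\in\Delta_+$ and $\lambda\in\h^*$.
\begin{enumerate}
\item[i)] At every level $\kappa$ there is a natural isomorphism $T_\alpha\circ\WW\simeq\WW\circ T^\g_\alpha$. It gives
\[
T_\alpha(\WW(M^\g_\bb(\lambda)))\simeq\WW(W^\g_\bb(\lambda,\alpha)).
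\]
\item[ii)] If $\kappa$ is non-critical and the $\gh$-module $\MM(M^\g_\bb(\lambda))$ is simple, then
\[
\MM(W^\g_\bb(\lambda,\alpha))\simeq\WW(W^\g_\bb(\lambda,\alpha)).
\]
\item[iii)] The isomorphism in (ii) also holds if $\kappa=\kappa_c$ and $\langle\lambda+\rho,\gamma^\vee\rangle\notin-\N$ for all $\gamma\in\Delta_+$.
\end{enumerate}
\end{maintheorem}

The proof of (i) in \cite[Section 5]{FK} constructs the isomorphism explicitly. The free field images of all of $\nb$ are computed by the Wick theorem and identities from \cite{FKS}. The image of $f_\alpha$ in a completed Weyl algebra is split into two parts, and two localizations are compared through a geometric series, by adapting three lemmas of \cite{FK2}. We use instead that an exact functor commutes with twisting as soon as it preserves both local nilpotence and bijectivity of $f_\alpha$ (Lemma \ref{lem:criterion}). For $\WW$ these two properties follow from a count of weights in the vacuum module (Proposition \ref{prop:key}).

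Compatibility of localization with parabolic induction is a familiar theme, see \cite{DMP}, \cite{GKMOS}, \cite{HL}, and the tensor product property for $\g$ is due to \cite{AS}. In particular, the remark that an invertible operator stays invertible after adding a commuting locally nilpotent one is applied to induced modules in \cite[Section 5]{HL}. What we add is the argument for Wakimoto modules, where $f_\alpha$ does not in general act on the oscillators and on the top component separately.

As in \cite{FK}, parts (ii) and (iii) come from twisting an isomorphism of highest weight modules. At the critical level this isomorphism is Frenkel's \cite[Proposition 9.5.1]{Fr07}. We include a proof, which follows his argument. Beyond textbook material, our proof of Theorem \ref{thmB} therefore uses only the existence of the Feigin--Frenkel homomorphism and, for (iii), the Kac--Kazhdan theorem. No result of \cite{FK}, \cite{FK2} or \cite{FKS} is used.

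The last theorem concerns simple affine vertex algebras. Its terms are recalled in Section \ref{sec:adm}.

\begin{maintheorem}\label{thmC}
If $\g$ is simple and $k$ is an admissible number, then $W^\g_\pp(\lambda,\alpha)$ is admissible of level $k$ for all $\lambda\in\Omega_k(\pp)$ and $\alpha\in\Delta_+^\uu$.
\end{maintheorem}

Throughout, the ground field is $\C$ and $\N=\{1,2,\dots\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Affine Kac--Moody algebras}

Let $\g=\nb\oplus\h\oplus\mathfrak{n}$ be a semisimple Lie algebra with Borel subalgebra $\bb=\h\oplus\mathfrak{n}$. We write $\Delta\supset\Delta_+\supset\Pi$ for its roots, positive roots and simple roots, $\rho$ for the Weyl vector, and $Q_+$ for the monoid generated by $\Pi$. For a standard parabolic subalgebra $\pp$ with nilradical $\uu$, let $\Delta_+^\uu$ be the set of roots of $\uu$ and $\Lambda^+(\pp)$ the set of highest weights of simple finite-dimensional $\pp$-modules. Inducing such a module to $\g$ gives $M^\g_\pp(\lambda)$.

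An invariant symmetric form $\kappa$ on $\g$ defines $\gh=\g(\!(t)\!)\oplus\C c$, in which the elements $a_n=a\otimes t^n$ satisfy $[a_m,b_n]=[a,b]_{m+n}+m\kappa(a,b)\delta_{m,-n}c$. The critical level $\kappa_c$ is $-\frac12$ times the Killing form. Adjoining $d=t\partial_t$ gives $\gext$, with Cartan subalgebra $\widetilde\h=\h\oplus\C c\oplus\C d$ and real roots $\gamma+n\delta$, where $\gamma\in\Delta$ and $n\in\Z$. The element $c$ always acts as the identity, so levels add under tensor products.

A module is \emph{smooth} if each vector is killed by $\g\otimes t^r\C[[t]]$ for some $r\in\N$. It has \emph{positive energy} if it is graded, with $\deg a_n=-n$, and its degrees lie in $s+\Z_{\geq0}$ for some $s\in\C$. We allow the zero module. For a $\g$-module $E$, on which $\g\otimes t\C[[t]]$ is made to act by zero, the \emph{relaxed Verma module} is
\[
\MM(E)=U(\gh)\otimes_{U(\g[[t]]\oplus\C c)}E.
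\]
It is a \emph{Weyl module} when $E$ is simple and finite dimensional.

For a real root $\alpha$ choose an $\mathfrak{sl}_2$-triple $(e_\alpha,h_\alpha,f_\alpha)$ with $e_\alpha$, $f_\alpha$ of weights $\alpha$, $-\alpha$. Let $\Gamma_\alpha$ be the algebra generated by $\widetilde\h$ and the Casimir element $c_\alpha=2e_\alpha f_\alpha-h_\alpha+\frac12h_\alpha^2$. A \emph{$\Gamma_\alpha$-Gelfand--Tsetlin module} is a module which is the sum of its generalized eigenspaces for $\Gamma_\alpha$. Their dimensions are the \emph{$\Gamma_\alpha$-multiplicities}.

\subsection{Localization}

Let $U$ be an associative algebra and let $f\in U$ be such that $\ad f$ is locally nilpotent. The powers of $f$ form a left and right denominator set, cf.\ \cite[Lemma 4.2]{Mat}, so there is an exact localization functor $M\mapsto M_{(f)}$ on $U$-modules. Iterating $af^{-1}=f^{-1}a+f^{-1}[f,a]f^{-1}$ gives
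\begin{equation}\label{eq:ore}
af^{-n}=\sum_{j\geq0}\binom{n+j-1}{j}f^{-n-j}(\ad f)^j(a)\qquad(a\in U,\ n\in\N).
\end{equation}
Let $T_f(M)$ be the cokernel of the canonical map $\iota\colon M\to M_{(f)}$. The element $f$ is locally nilpotent on $\ker\iota$ and on $T_f(M)$. For $f=f_\alpha$ in $U(\gh)$ or in $U(\g)$ we write $T_\alpha$ or $T^\g_\alpha$, respectively, and we put $W^\g_\pp(\lambda,\alpha)=T^\g_\alpha(M^\g_\pp(\lambda))$.

\begin{lemma}\label{lem:criterion}
Let $p\in R$ and $f\in U$ be locally $\ad$-nilpotent elements of two algebras. Let $G$ be an exact functor from $R$-modules to $U$-modules such that, for every $R$-module $P$,
\begin{enumerate}
\item[a)] $f$ is locally nilpotent on $G(P)$ if $p$ is locally nilpotent on $P$;
\item[b)] $f$ is bijective on $G(P)$ if $p$ is bijective on $P$.
\end{enumerate}
Then $T_f\circ G\simeq G\circ T_p$ naturally.
\end{lemma}

\begin{proof}
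Consider the exact sequence
\[
0\to G(\ker\iota)\to G(P)\xrightarrow{G(\iota)}G(P_{(p)})\to G(T_p(P))\to0.
\]
Localization at $f$ kills the two outer modules by (a), and leaves $G(P_{(p)})$ unchanged by (b). So $G(\iota)$ extends to an isomorphism $G(P)_{(f)}\to G(P_{(p)})$. It is natural, because a homomorphism from $G(P)_{(f)}$ to a module on which $f$ is bijective is determined by its values on the image of $G(P)$. Now divide both sides by the image of $G(P)$.
\end{proof}

In particular, twisting commutes with restriction along a homomorphism $U\to R$ taking $f$ to $p$. In all other cases we check (a) and (b) by means of the following fact.

\begin{lemma}\label{lem:sum}
Let $D$ and $S$ be operators on vector spaces $X$ and $Y$, with $D$ locally nilpotent. If $S$ is locally nilpotent, or bijective, then so is $D\otimes1+1\otimes S$.
\end{lemma}

\begin{proof}
The summands commute. Use the binomial formula in the first case, and the locally finite inverse $\sum_{j\geq0}(-D)^j\otimes S^{-j-1}$ in the second.
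\end{proof}

\section{Twisting functors and Gelfand--Tsetlin modules}\label{sec:twist}

In this section we prove Theorem \ref{thmA}, writing $f=f_\alpha$. Only part (iii) is needed for Theorem \ref{thmB}.

\subsection{Relaxed Verma modules and tensor products}

\begin{proof}[Proof of Theorem \ref{thmA}(iii)]
As a $\g$-module, $\MM(E)$ is $U(\g\otimes t^{-1}\C[t^{-1}])\otimes E$, with the adjoint action on the first factor. So $\MM$ is exact and $f$ acts as $\ad f\otimes1+1\otimes f$. Lemmas \ref{lem:sum} and \ref{lem:criterion} give $T_\alpha\circ\MM\simeq\MM\circ T^\g_\alpha$. We also see that $f$ is locally nilpotent on any Weyl module $V$. Hence the same two lemmas apply to the functor $M\mapsto M\otimes V$.
\end{proof}

\subsection{Smoothness and multiplicities}

The next two arguments are direct verifications, close to those in \cite{FK} and \cite{FK2}.

\begin{proof}[Proof of Theorem \ref{thmA}(i)]
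Write $f=y\otimes t^m$, where $y$ is a root vector of $\g$, so that $(\ad y)^4=0$. If $r\in\N$ and $\g\otimes t^r\C[[t]]$ kills $v$, then $\g\otimes t^{r+4|m|}\C[[t]]$ kills every $f^{-n}v$ by \eqref{eq:ore}. If $\alpha\in\Delta$, then $f$ has degree zero, so localization is performed in each degree separately and creates no new degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
On the weight module $T=T_\alpha(M)$ the operator $f$ is surjective and locally nilpotent. Its kernel $K=f^{-1}\overline{M}/\overline{M}$ is isomorphic to $\overline{M}/f\overline{M}$, with weights shifted by $\alpha$. Filter the weight space $T_\mu$ by the kernels of the powers of $f$. For $j\geq0$, the map $f^j$ identifies $(T_\mu\cap\ker f^{j+1})/(T_\mu\cap\ker f^j)$ with $K_{\mu-j\alpha}$. It commutes with $c_\alpha$, which acts on $K_{\mu-j\alpha}$ by the scalar $\frac12s^2-s$, where $s=\mu(h_\alpha)-2j$.

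Thus $T_\mu$ is a sum of generalized eigenspaces of $c_\alpha$. A given eigenvalue arises from at most two values of $j$, and its multiplicity is the sum of the corresponding numbers $\dim K_{\mu-j\alpha}$. All multiplicities are therefore finite exactly when all weight spaces of $K$ are finite dimensional.
\end{proof}

\begin{remark}
One cannot replace $\overline{M}$ by $M$. Let $\alpha\in\Delta_+$ and let $M$ be an infinite direct sum of copies of $\MM(\C)$. Then $T_\alpha(M)=0$, but the vacuum vectors span an infinite-dimensional weight space of $M/fM$.
\end{remark}

\section{Relaxed Wakimoto modules}\label{sec:wak}

In this section we recall the free field construction and prove Theorem \ref{thmB}.

\subsection{Feigin--Frenkel homomorphism}

Let $x_\gamma$, $\gamma\in\Delta_+$, be the coordinates on $\nb$ dual to the basis $f_\gamma$. The Weyl algebra $\cA$ is generated by $x_\gamma$ and $\partial_\gamma=\partial/\partial x_\gamma$, of weights $\gamma$ and $-\gamma$. Identify $\nb$ with its unipotent group by the exponential map. In the left regular representation on $\C[\nb]$, the element $f_\beta$ acts by a vector field of weight $-\beta$ which equals $-\partial_\beta$ at the origin. We write it as
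\[
\xi_\beta=-\partial_\beta+\sum_{\gamma\neq\beta}q_{\beta\gamma}(x)\partial_\gamma.
\]
The polynomial $q_{\beta\gamma}$ has weight $\gamma-\beta$. Hence it has no constant term and does not involve $x_\gamma$.

The Weyl vertex algebra $\cM$ is generated by fields $a_\gamma(z)=\sum_n a_{\gamma,n}z^{-n-1}$ and $a^*_\gamma(z)=\sum_n a^*_{\gamma,n}z^{-n}$, whose only nonzero commutators are $[a_{\gamma,n},a^*_{\gamma,-n}]=1$. As a vector space,
\[
\cM=\cF\otimes\C[\nb],\qquad\cF=\C[a_{\gamma,-n},a^*_{\gamma,-n};\ \gamma\in\Delta_+,\ n\in\N],
\]
where $a_{\gamma,0}=\partial_\gamma$ and $a^*_{\gamma,0}=x_\gamma$. Let $\cV_\kappa(\g)$ be the universal affine vertex algebra. Let $b_h(z)=\sum_nb_{h,n}z^{-n-1}$, $h\in\h$, be the generating fields of the Heisenberg vertex algebra $\cH=\cV_{\kappa-\kappa_c}(\h)$. A mode with index $n$ has degree $-n$. The modes of $a_\gamma$, $a^*_\gamma$ and $b_h$ have weights $-\gamma$, $\gamma$ and $0$.

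\begin{theorem}[{\cite[Theorem 5.1]{Fr05}}]\label{thm:FF}
There is a homomorphism of graded vertex algebras $w\colon\cV_\kappa(\g)\to\cM\otimes\cH$ such that, for $h\in\h$ and $\beta\in\Pi$,
\begin{align}
w(h(z))&=b_h(z)+\sum_{\gamma}\gamma(h)\,{:}a^*_\gamma(z)a_\gamma(z){:},\label{eq:h}\\
w(f_\beta(z))&=-a_\beta(z)+\sum_{\gamma\neq\beta}q_{\beta\gamma}(a^*(z))\,a_\gamma(z).\label{eq:f}
\end{align}
\end{theorem}

We follow the conventions of \cite{FK}, which differ from those of \cite{Fr05} by the Chevalley involution and the sign of $b_h$. For semisimple $\g$, the map $w$ is the tensor product of the maps for the simple ideals. We shall not need the formula for $w(e_\beta(z))$.

\begin{lemma}\label{lem:allroots}
Formula \eqref{eq:f} holds for every $\beta\in\Delta_+$.
\end{lemma}

\begin{proof}
The vector $w(f_{\beta,-1}|0\rangle)$ has degree $1$ and, by \eqref{eq:h}, weight $-\beta$. Since the weights of $\C[\nb]$ lie in $Q_+$, it belongs to $\sum_\gamma a_{\gamma,-1}\C[\nb]$. Such a vector is determined by the vector field through which its zero mode acts on the degree zero component $\C[\nb]$. This action of $\nb$ agrees with the regular one on the generators $f_\beta$, $\beta\in\Pi$, and so on all of $\nb$.
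\end{proof}

\subsection{Wakimoto functor}

For a module $P$ over $R=\cA\otimes U(\h)$, put
\[
\WW(P)=\cF\otimes\cH\otimes P.
\]
Negative modes act by multiplication. The zero modes $a_{\gamma,0}$, $a^*_{\gamma,0}$, $b_{h,0}$ act on $P$ as $\partial_\gamma$, $x_\gamma$, $h$, and positive modes kill $P$. Thus the positive modes of the fields $a_\gamma$ and $a^*_\gamma$ are, up to sign, the partial derivatives on $\cF$. This is a module over $\cM\otimes\cH$, and so over $\gh$. The functor $\WW$ is visibly exact.

On the top component $P$, the algebra $\g$ acts through a homomorphism $U(\g)\to R$ with $f_\beta\mapsto\xi_\beta$ and $h\mapsto h+\sum_\gamma\gamma(h)x_\gamma\partial_\gamma$. Fix $\alpha\in\Delta_+$ and put $p=\xi_\alpha$. On $\cA$, the derivation $\ad p$ lowers weights by $\alpha$ and does not raise the order of a differential operator. For operators of bounded order the heights of the weights are bounded below. So $\ad p$ is locally nilpotent on $R$, and $T^\g_\alpha(P)=T_p(P)$ is again an $R$-module.

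\begin{proposition}\label{prop:key}
If $p$ is locally nilpotent, or bijective, on $P$, then so is $f=f_{\alpha,0}$ on $\WW(P)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:allroots} we have $f=u_{(0)}$ for a vector $u\in\cM$ of degree $1$ and weight $-\alpha$. The operator $u_{(0)}$ preserves each homogeneous component $\cF_n\otimes\C[\nb]$ of $\cM$ and lowers weights by $\alpha$. As $\cF_n$ is finite dimensional, the heights of the weights of this component are bounded below. So $u_{(0)}$ is locally nilpotent on $\cM$.

Let $\cU$ be the algebra of operators on $\WW(P)$ generated by all modes $y_{(n)}$ with $y\in\cM$. The identity $[u_{(0)},y_{(n)}]=(u_{(0)}y)_{(n)}$ shows that the derivation $\ad f$ is locally nilpotent on $\cU$. For any $f$-stable subspace $Y$ of $\WW(P)$, the surjection
\begin{equation}\label{eq:action}
\cU\otimes Y\to\cU Y
\end{equation}
intertwines $\ad f\otimes1+1\otimes f$ with $f$.

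First take $Y=Y_0=1\otimes\cH\otimes P$. Then $\cU Y_0=\WW(P)$, and $f$ acts on $Y_0$ as $1\otimes1\otimes p$ by \eqref{eq:f}. By Lemma \ref{lem:sum}, the operator $f$ is locally nilpotent on $\WW(P)$ if $p$ is locally nilpotent, and surjective if $p$ is bijective.

It remains to prove injectivity when $p$ is bijective. Take $Y=\ker f$ in \eqref{eq:action}. By Lemma \ref{lem:sum}, $f$ is locally nilpotent on $\cU Y$, and hence $\cU Y\cap Y_0=0$. But suitable partial derivatives on $\cF$ take any nonzero vector of $\WW(P)$ to a nonzero vector of $Y_0$. Therefore $Y=0$.
\end{proof}

Lemma \ref{lem:criterion} now gives the main statement.

\begin{theorem}\label{thm:commute}
There is an isomorphism $T_\alpha(\WW(P))\simeq\WW(T^\g_\alpha(P))$ of $\gh$-modules, natural in the $R$-module $P$.
\end{theorem}

\begin{remark}
In \cite{FK} the functor $\WW$ is applied to finite direct sums of modules $N\otimes E$, with $N$ an $\cA$-module and $E$ a semisimple finite-dimensional $\h$-module. These are $R$-modules, and $T_p(N\otimes E)=T_p(N)\otimes E$, so they are covered. They are regarded there as $\g$-modules, although the construction uses the $R$-module structure. For any functorial extension of $\WW$ to the $\g$-homomorphisms $\psi$ between them, our isomorphism remains natural. Indeed, $\WW(\psi_{(f)})\circ\WW(\iota)=\WW(\iota)\circ\WW(\psi)$, so the naturality argument of Lemma \ref{lem:criterion} applies unchanged.
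\end{remark}

\subsection{Comparison with relaxed Verma modules}

Consider the simple $\cA$-modules $N=\cA/\sum_\gamma\cA x_\gamma$ and $N_\alpha=\cA/(\cA\partial_\alpha+\sum_{\gamma\neq\alpha}\cA x_\gamma)$. The $R$-module structures in Theorem \ref{thmB} come from the isomorphisms of $\g$-modules
\begin{equation}\label{eq:realization}
M^\g_\bb(\lambda)\simeq N\otimes\C_{\lambda+2\rho},\qquad W^\g_\bb(\lambda,\alpha)\simeq N_\alpha\otimes\C_{\lambda+2\rho}.
\end{equation}
These are known, see \cite{FK2}, and we shall recover them along the way.

Put $\mathbb{M}_\lambda=\MM(M^\g_\bb(\lambda))$ and $\mathbb{W}_\lambda=\WW(N\otimes\C_{\lambda+2\rho})$, with $d$ acting as minus the degree. Let $\varepsilon\in N$ be the class of $1$. The vector $v=\varepsilon\otimes1$ has weight $\lambda$, since $x_\gamma\partial_\gamma\varepsilon=-\varepsilon$. A basis of $\mathbb{W}_\lambda$ is obtained by applying to $v$ the monomials in
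\[
a_{\gamma,-n}\ (n\geq0),\qquad a^*_{\gamma,-n}\ (n\geq1),\qquad b_{h,-n}\ (n\geq1),
\]
where $h$ runs through a basis of $\h$. These variables have the same weights and degrees as a basis of $\nh=\nb\oplus(\g\otimes t^{-1}\C[t^{-1}])$. So $\mathbb{M}_\lambda$ and $\mathbb{W}_\lambda$ have the same character, with finite-dimensional weight spaces. In particular $v$ is a highest weight vector, and it defines a nonzero homomorphism $\varphi\colon\mathbb{M}_\lambda\to\mathbb{W}_\lambda$.

\begin{lemma}\label{lem:span}
We have $\mathbb{W}_\lambda=\nh\mathbb{W}_\lambda+\C[a^*_{\gamma,-n};\ \gamma\in\Delta_+,\ n\in\N]\,v$.
\end{lemma}

\begin{proof}
Define the \emph{charge} of a basis monomial as the number of factors $a$ and $b$ minus the number of factors $a^*$. Every mode of $a_\gamma$ raises the charge by one, and every mode of $a^*_\gamma$ lowers it by one. Let $m$ be a monomial of charge $j$. By \eqref{eq:h} and Lemma \ref{lem:allroots}, the vectors
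\[
a_{\beta,-n}m+f_{\beta,-n}m\quad(n\geq0),\qquad b_{h,-n}m-h_{-n}m\quad(n\geq1)
\]
involve only monomials of charge at most $j$. So, modulo $\nh\mathbb{W}_\lambda$, a monomial with a factor $a$ or $b$ is a combination of monomials of the same degree and smaller charge. In degree $r$ the charge is at least $-r$, and induction on the charge finishes the proof.
\end{proof}

In degree zero the lemma implies that $v$ generates $N\otimes\C_{\lambda+2\rho}$ over $U(\nb)$. Comparing characters, we get the first isomorphism in \eqref{eq:realization}. The second then follows from the next lemma.

\begin{lemma}\label{lem:top}
The $\cA$-modules $T_p(N)$ and $N_\alpha$ are isomorphic.
\end{lemma}

\begin{proof}
Since $N$ is free over $U(\nb)$ with generator $\varepsilon$, the class $\eta$ of $p^{-1}\varepsilon$ in $T_p(N)$ is nonzero. Let $J\subset\C[\nb]$ be the ideal generated by the $x_\gamma$ with $\gamma\neq\alpha$. For such $\gamma$, the weight $\gamma-\alpha$ is not a multiple of $\alpha$, so $q_{\alpha\gamma}\in J$. Hence $[p,J]\subset J$, and \eqref{eq:ore} gives $J\eta=0$. Also $p\eta=0$ and $p=-\partial_\alpha+\sum_{\gamma\neq\alpha}\partial_\gamma q_{\alpha\gamma}$, so $\partial_\alpha\eta=0$. As $N_\alpha$ is simple, $\cA\eta\simeq N_\alpha$.

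Finally, $x_\alpha p^{-n}\varepsilon=-np^{-n-1}\varepsilon$ by \eqref{eq:ore}, and the vectors $p^{-n}\varepsilon$ generate $N_{(p)}$ by the Ore condition. Thus $\cA\eta=T_p(N)$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Proposition 9.5.1]{Fr07}}]\label{prop:verma}
Under the hypotheses of Theorem \ref{thmB}(ii) or (iii), the map $\varphi$ is an isomorphism.
\end{proposition}

\begin{proof}
The characters agree, so it is enough that $\varphi$ be injective or surjective. In case (ii) it is injective, because $\mathbb{M}_\lambda$ is simple.

In case (iii) we may assume that $\g$ is simple, as $\varphi$ is a tensor product over the simple ideals. Suppose that the cokernel $C$ of $\varphi$ is nonzero. Let $\widehat\mu$ be a maximal weight of $C$, with restriction $\mu$ to $\h$. This weight does not occur in $\nh C$, and $v$ maps to zero in $C$. By Lemma \ref{lem:span}, it is the weight of a nonconstant monomial in the $a^*_{\gamma,-n}$ applied to $v$. Hence
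\begin{equation}\label{eq:above}
\mu-\lambda\in Q_+\setminus\{0\}.
\end{equation}

The simple module of highest weight $\widehat\mu$ is a subquotient of $\mathbb{W}_\lambda$. It is then a subquotient of $\mathbb{M}_\lambda$, since characters determine multiplicities \cite[\S\S9.6--9.7]{Kac}. By the Kac--Kazhdan theorem \cite[Theorem 2]{KK}, the weight $\widehat\mu$ is obtained from the highest weight of $\mathbb{M}_\lambda$ by finitely many steps
\[
\widehat\nu\mapsto\widehat\nu-n\beta,\qquad\text{where $n\in\N$, $\beta$ is a positive root and }2(\widehat\nu+\widehat\rho,\beta)=n(\beta,\beta).
\]
Here $\widehat\rho$ is the affine Weyl vector, and $(\widehat\nu+\widehat\rho,\delta)=0$ because the level is critical. A step with imaginary $\beta$ does not change the restriction $\nu$ of $\widehat\nu$ to $\h$. A step with $\beta=\gamma+m\delta$ has $n=\langle\nu+\rho,\gamma^\vee\rangle$, and replaces $\nu+\rho$ by $s_\gamma(\nu+\rho)$.

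Hence $\mu+\rho=\sigma(\lambda+\rho)$ for some $\sigma$ in the Weyl group of the root system $\{\gamma\in\Delta;\ \langle\lambda+\rho,\gamma^\vee\rangle\in\Z\}$. By hypothesis $\lambda+\rho$ is dominant for this root system, so $\lambda-\mu\in Q_+$, cf.\ \cite[\S3.5]{Hum}. This contradicts \eqref{eq:above}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (i) is Theorem \ref{thm:commute} together with Lemma \ref{lem:top}. In cases (ii) and (iii) we have
\[
\MM(W^\g_\bb(\lambda,\alpha))\simeq T_\alpha(\mathbb{M}_\lambda)\simeq T_\alpha(\mathbb{W}_\lambda)\simeq\WW(W^\g_\bb(\lambda,\alpha))
\]
by Theorem \ref{thmA}(iii), Proposition \ref{prop:verma} and part (i), in this order.
\end{proof}

\section{Positive energy representations of $\mathcal{L}_\kappa(\g)$}\label{sec:adm}

In this section $\g$ is simple, with dual Coxeter number $h^\vee$, and $\kappa$ is $k$ times the normalized invariant form. The Zhu algebra of the simple quotient $\mathcal{L}_\kappa(\g)$ of $\cV_\kappa(\g)$ is $U(\g)/I_k$ for a two-sided ideal $I_k$. A $\g$-module is \emph{admissible of level $k$} if $I_k$ kills it.

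For $\lambda\in\h^*$, let $\widehat\Delta(\lambda)$ be the set of real roots $\beta$ for which $\langle\lambda+\rho+(k+h^\vee)\Lambda_0,\beta^\vee\rangle$ is an integer, where $\Lambda_0$ is the basic fundamental weight. The weight $\lambda$ is admissible if this integer is positive for all positive $\beta\in\widehat\Delta(\lambda)$, and $\widehat\Delta(\lambda)$ spans all real roots over $\mathbb{Q}$. The number $k$ is admissible if $\lambda=0$ is. Let $\overline{\mathrm{Pr}}_k$ be the set of admissible $\lambda$ for which $\widehat\Delta(\lambda)$ is conjugate to $\widehat\Delta(0)$ under the extended affine Weyl group, and put
\[
\Omega_k(\pp)=\{\lambda\in\overline{\mathrm{Pr}}_k\cap\Lambda^+(\pp);\ \langle\lambda+\rho,\gamma^\vee\rangle\notin\N\text{ for all }\gamma\in\Delta_+^\uu\}.
\]

As in \cite{FK}, we use two facts about highest weight modules. For admissible $k$, the simple $\g$-module with highest weight $\lambda\in\overline{\mathrm{Pr}}_k$ is admissible of level $k$ \cite{Ara}. The last condition in the definition of $\Omega_k(\pp)$ implies that $M^\g_\pp(\lambda)$ is simple \cite[Theorem 9.12]{Hum}.

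\begin{proof}[Proof of Theorem \ref{thmC}]
By these two facts, $I_k$ kills $M^\g_\pp(\lambda)$. Since $I_k$ is stable under $\ad f_\alpha$, formula \eqref{eq:ore} shows that it kills $M^\g_\pp(\lambda)_{(f_\alpha)}$, and hence the quotient $W^\g_\pp(\lambda,\alpha)$.
\end{proof}

\end{document}
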